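# Hamilton–Jacobi–Bellman equations without the curse of dimensionality, at every discount rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Lu proved that the stationary Hamilton–Jacobi–Bellman (HJB) equation with spectral Barron coefficients can be solved by two-layer networks without curse of dimensionality, provided the discount rate is large. They left small discount rates open. We settle this problem. For every discount rate the solution is a Barron function, and it is approximated to accuracy ε by an explicit random two-layer network whose width is polynomial in 1/ε and independent of the dimension. On the other hand, its Barron norm can be exponential in the dimension, and the degree of the polynomial must diverge as the discount rate tends to zero. We also give a Monte Carlo algorithm that needs no Barron assumption and uses a dimension-independent, polynomial number of coefficient evaluations. It covers the equation on which multilevel Picard approximation is known to fail.

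## 1. Introduction

### 1.1 Setting

Consider the problem of minimizing $\mathbb E\int_0^\infty e^{-\gamma t}(\ell(X_t)+|u_t|^2)\,dt$ subject to $dX_t=(f(X_t)+g(X_t)u_t)\,dt+\sqrt2\,dW_t$ in $\mathbb R^d$. A control cost $u^TRu$ reduces to this case on replacing $g$ by $gR^{-1/2}$. With $A=gg^T/4$, the HJB equation is

$$\gamma V-\Delta V=\ell+f\cdot\nabla V-\nabla V\cdot A\nabla V, \tag{1}$$

and the optimal feedback is $u^*=-g^T\nabla V/2$. In Theorems 1 and 2, $A$ may be any real symmetric matrix field, so zero-sum games are included.

Vectors carry the Euclidean norm and coefficient matrices the operator norm. Hessians and Jacobians carry the Frobenius norm. We write $a=(\ell,f,A)$ and $|a|=\max(|\ell|,|f|,|A|)$.

Put $e_\xi(x)=e^{i\xi\cdot x}$. For a function $\phi=\int e_\xi\,d\nu(\xi)$ with values in a finite-dimensional normed space, the spectral Barron norm is

$$\|\phi\|_{\mathcal B^s}=\int(1+|\xi|)^s\,d|\nu|(\xi).$$

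Let $\mathcal B^s_{ac}\subset\mathcal B^s$ consist of the functions for which $\nu$ has a density. This is the space used in [FL], where the norm is summed over entries and so dominates ours.

Let $X$ denote the bounded uniformly continuous functions with the supremum norm. Put $G_\kappa=(\kappa-\Delta)^{-1}$ and $G=G_\gamma$. A *solution* of (1) is a real function $V=GF$, with $F\in X$, that satisfies (1). Section 2 shows that there is exactly one for every real $a\in X$, and that every bounded classical solution equals it.

### 1.2 Previous results

**Barron theory.** Feng and Lu [FL] assume $\ell,f,g\in\mathcal B^s_{ac}$ with $s\ge2$, and $\gamma$ above a threshold determined by their norms. They show that policy iteration stays bounded in $\mathcal B^{s+1}$, which gives Barron's rate $n^{-1/2}$ [Ba] for networks with $n$ neurons. They state the case of small $\gamma$ as an open problem.

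Ji and Wang [JW] treat finite horizons and variable diffusion, but their nonlinear theorem needs a short horizon. E and Wojtowytsch [EW] treat an equation that the Cole–Hopf transform linearizes. Even for linear elliptic equations, the regularity theorems of [CLLZ, CHYZ] rest on the Fredholm alternative, and the dimension-free constant in [CHYZ] requires small coefficients. Without smallness, [CLL] obtains a width that is quasi-polynomial in $d/\varepsilon$ for linear equations in divergence form.

**General coefficients.** Multilevel Picard methods [EHJK] overcome the curse of dimensionality for gradient-dependent nonlinearities whose Lipschitz constant *in the maximum norm* is bounded in $d$ [HJK, NNW]. See [GH] for deep-network approximation of a class of HJB equations. Control Hamiltonians, however, are often Lipschitz only in the Euclidean norm. Hutzenthaler and Nguyen [HN] proved that multilevel Picard approximation suffers from the curse of dimensionality for the Hamiltonian $(\sum_{j\ge2}p_j^2)^{1/2}$.

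### 1.3 New results

A *cosine network* of width $n$ is a function $\sum_{j\le n}c_j\cos(w_j\cdot x+b_j)$.

A *spectral sample* of $a$ is a random pair $(\xi,a_*)$ with $|a_*|\le M$ and $\mathbb E[a_*e_\xi(x)]=a(x)$ for all $x$. One exists whenever $\|a\|_{\mathcal B^0}\le M$: draw $\xi$ from $|\nu|/\|\nu\|$ and put $a_*=\|\nu\|\frac{d\nu}{d|\nu|}(\xi)$. If $a$ is itself a cosine network, this amounts to picking a random neuron.

**Theorem 1 (two-layer networks).** For all $\gamma>0$ and $M\ge1$ there are constants $C,r$, depending only on $\gamma$ and $M$, such that the following holds in every dimension. Let $\|a\|_{\mathcal B^0}\le M$ and $0<\varepsilon\le1/2$, and let $V$ solve (1).

**(a)** There is $V_\varepsilon$ with $\|V_\varepsilon\|_{\mathcal B^2}\le C\varepsilon^{-r}$ such that $V-V_\varepsilon$, its gradient and its Laplacian are bounded by $\varepsilon$ on $\mathbb R^d$.

**(b)** From $C\varepsilon^{-r}$ independent spectral samples, using $Cd^2\varepsilon^{-r}$ operations, one can compute a cosine network $\widetilde V$ of width at most $C\varepsilon^{-r}$ such that

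$$\sup_x\ \mathbb E\Big[|V-\widetilde V|^2+|\nabla(V-\widetilde V)|^2+|\Delta(V-\widetilde V)|^2\Big](x)\le\varepsilon^2 .$$

**(c)** If $\|a\|_{\mathcal B^1}\le M$, then (a) and (b) also hold for the Hessian. If moreover $A=gg^T/4$ with $\|g\|_{\mathcal B^1}\le M$, then $u^*$ and its Jacobian are approximated in the same sense by a vector-valued cosine network of width $C\varepsilon^{-r}$.

By Fubini's theorem, for any probability measure $\mu$ some realization of $\widetilde V$ has error at most $\varepsilon$ in $H^1(\mu)$, and in $H^2(\mu)$ under (c).

**Theorem 2 (regularity).** If $s\ge0$ and $a\in\mathcal B^s_{ac}$, then $V\in\mathcal B^{s+2}_{ac}$ for every $\gamma>0$.

The usual route to a result like Theorem 1 is a dimension-free bound on the Barron norm of the solution. No such bound exists here, and the rate $n^{-1/2}$ fails for every activation function. A *ridge function* is a function $\varphi(w\cdot x)$, with $\varphi$ and $w$ arbitrary.

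**Theorem 3 (lower bound).** There is an absolute constant $C_0$ with the following property. Let $0<\gamma\le1/4$, let $k$ be large enough, and put $d=2\lceil k/\gamma\rceil+1$. There are data $\ell\ge0$, $f$ and $g\ne0$ in $\mathcal B^2_{ac}$, each of norm at most $6$, and an isotropic Gaussian measure $\mu$, such that

$$\|V-V_n\|_{L^2(\mu)}\ge C_0^{-k}$$

for every sum $V_n$ of $n\le\frac12\gamma^{-2k}$ ridge functions in $L^2(\mu)$. Consequently $\|V\|_{\mathcal B^0}\ge\frac12(C_0\gamma)^{-k}$, and for $M\ge9$ any exponent in Theorem 1 satisfies $r\ge2\log(1/\gamma)/\log C_0$.

The last theorem drops the Barron assumption. Consider Hamiltonians

$$H(t,x,p)=h\big(t,x,\ f(t,x)\cdot p,\ |g(t,x)^Tp|\big). \tag{2}$$

Here $f,g,h$ are Borel, $g$ is $d\times d$, $|f|\le1$, $|g|\le1$ and $|h(t,x,0,0)|\le M$. The function $h$ is $B$-Lipschitz in each of its last two real variables. This class contains the example of [HN]. It also contains all control-affine problems with bounded data, controls in a ball, and running cost of the form $l(t,x,|u|)$.

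Algorithms access the data only through point evaluations. A *step* is one such evaluation, one Gaussian sample, one elementary scalar operation, or one sum, product or Cholesky factorization of vectors or matrices of size at most $d$. A step thus takes $O(d^3)$ arithmetic operations.

**Theorem 4 (black-box coefficients).** There are randomized algorithms with the following root-mean-square guarantees, in every dimension, at every point $x$, and for $0<\varepsilon\le1/2$.

**(a)** Let $v$ be the mild solution of $\partial_tv-\Delta v=H(t,x,\nabla v)$ with $M$-Lipschitz initial value $v_0$. For every $q>2$, $v(T,x)$ is computed with error $\varepsilon$ in $C(q,M,B,T)\,\varepsilon^{-q}$ steps.

**(b)** Let $H$ be independent of $t$, and let $V$ be the bounded solution of $\gamma V-\Delta V=H(x,\nabla V)$. Then $V(x)$ is computed with error $\varepsilon M/\gamma$ in $\varepsilon^{-C(1+B^2/\gamma)}$ steps, where $C$ is absolute.

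**(c)** For (1) with $A=gg^T/4$ and $\ell,f,g\in X$ bounded by $M$, $V(x)$ is computed with error $\varepsilon$ in $\varepsilon^{-C(\gamma,M)}$ steps.

Each partial derivative in $x$ is computed with error $\varepsilon$ in $C(q,M,B,T)\,\varepsilon^{-q}$ steps in case (a), and in $\varepsilon^{-C(\gamma,M,B)}$ steps in the other cases.

**Corollary 5 (deep networks).** In Theorem 4(b), fix $\gamma,M,B$. Suppose $f,g,h$ are ReLU networks of size at most $m$ with Lipschitz constants at most $\Gamma$, where $\Gamma\ge2$. For every probability measure $\mu$, some ReLU network of size polynomial in $d$, $m$, $\log\Gamma$ and $1/\varepsilon$ is within $\varepsilon$ of $V$ in $L^2(\mu)$.

### 1.4 Methods and limits

For Theorem 1 we multiply the data by a parameter $\lambda$. The Taylor coefficients of the solution at $\lambda=0$ grow at most exponentially in Barron norm. In the *supremum* norm, the solution continues holomorphically to a dimension-free neighbourhood of $[0,1]$. Resumming the divergent Taylor series combines these two facts. Conformal resummation is classical, and our use of it follows Barvinok's interpolation method [Bv]. Holomorphic dependence on coefficients is a standard tool for parametric equations [CD].

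Theorem 2 adapts the splitting in Newman's proof of Wiener's lemma [Ne]. Theorem 3 is motivated by the failure of norm-controlled inversion in the Wiener algebra [Ni], and uses the partial-derivative matrix of [NW].

The algorithm of Theorem 4 never estimates the gradient as a vector inside its recursion. It estimates Gaussian projections of the gradient by differentiating with respect to a correlation, a device related to one used in property testing [DMN]. This is combined with multilevel Monte Carlo [Gi] and the recursive idea of [EHJK].

Throughout, the diffusion is constant and nondegenerate. Our exponent $r$ is far larger than the lower bound of Theorem 3, and we do not determine its true order. Euclidean-Lipschitz Hamiltonians not of the form (2) remain open in the black-box model.

## 2. Dimension-free estimates

In Sections 2–4, $\|\cdot\|$ is the supremum norm. The letters $W,Z$ denote standard Gaussian vectors, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

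Let $P_tF(x)=\mathbb EF(x+\sqrt{2t}W)$, so that $G_\kappa=\int_0^\infty e^{-\kappa t}P_t\,dt$. For bounded Borel $F$, the function $G_\kappa F$ lies in $W^{2,q}_{loc}$ for all $q<\infty$. Its gradient lies in $X$ and is given by

$$\nabla G_\kappa F(x)=\sqrt{\tfrac{\pi}{2\kappa}}\;\mathbb E\big[F(x+\sqrt{2\tau}W)\,W\big], \tag{3}$$

where $\tau$ is independent of $W$ and has density proportional to $t^{-1/2}e^{-\kappa t}$. The coordinates of $W$ are orthonormal in $L^2$, so Bessel's inequality gives

$$\|\nabla G_\kappa F\|\le2\kappa^{-1/2}\|F\|. \tag{4}$$

This also holds for complex and vector-valued $F$.

**Lemma 2.1.** Let $w$ be real and in $W^{2,q}_{loc}$ for all $q<\infty$. If $\kappa w-\Delta w\le B|\nabla w|$ in the ball $B_R(x)$, then

$$w(x)\le2e^{-cR}\sup_{B_R(x)}w^+,\qquad c=c(\kappa,B,d)>0.$$

Hence, if $w$ is bounded and $|\kappa w-\Delta w|\le B|\nabla w|+S$ on $\mathbb R^d$, then $\|w\|\le S/\kappa$.

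*Proof.* Write $B|\nabla w|=b\cdot\nabla w$ with $|b|\le B$. If $c\le1/2$ and $c^2+cd+cB\le\kappa$, then $y\mapsto e^{c(\langle y-x\rangle-R)}\sup_{B_R(x)} w^+$ is a supersolution for $\kappa-\Delta-b\cdot\nabla$. It dominates $w$ on the boundary, so the weak maximum principle [GT, Theorem 8.1] gives the first claim. For the second, apply the first to $\pm w-S/\kappa$ and let $R\to\infty$. ∎

**Lemma 2.2.** If $b\in X$ is a real vector field with $\|b\|\le B$, then $T_b=I-b\cdot\nabla G$ is invertible on $X$, and $\|T_b^{-1}\|\le C(\gamma,B)$.

*Proof.* It suffices to treat real functions. Let $\phi=T_bF$ and $w=GF$. Lemma 2.1 gives $\|w\|\le\|\phi\|/\gamma$. With $\kappa=\gamma+16B^2$ we have $w=G_\kappa(\phi+b\cdot\nabla w+(\kappa-\gamma)w)$. By (4),

$$\|\nabla w\|\le2\sqrt\kappa\,\|\phi\|/\gamma+\tfrac12\|\nabla w\|.$$

Thus $\|F\|\le(1+4B\sqrt\kappa/\gamma)\|\phi\|$. The same bound holds for $T_{tb}$, $0\le t\le1$, so the method of continuity gives invertibility. ∎

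The next proof is the doubling argument of Ishii and Lions [IL]. What matters is that its constant does not depend on $d$.

**Lemma 2.3.** Let $v$ be real and bounded, and either of class $C^2$ or of the form $GF$ with $F\in X$. If $|\gamma v-\Delta v|\le M(1+|\nabla v|^2)$, then $\|v\|\le M/\gamma$ and $\|\nabla v\|\le e^{2M^2/\gamma}$.

*Proof.* If $v=GF$, then $P_tv$ satisfies the hypothesis with $M+o(1)$ as $t\to0$. So we may assume $v\in C^2$. Maximizing $\pm v-\eta\langle x\rangle$ and letting $\eta\to0$ gives $\|v\|\le M/\gamma$.

Put $L=e^{2M^2/\gamma}$ and $s_0=M^{-1}\arctan L$. Define $\omega$ on $[0,s_0]$ by $\omega(0)=0$ and $\omega'(s)=\tan(M(s_0-s))$. Then

$$\omega'(0)=L,\qquad \omega''=-M(1+\omega'^2),\qquad \omega(s_0)=\frac{\log(1+L^2)}{2M}>\frac{2M}\gamma .$$

It suffices to show that $v(x)-v(y)\le\omega(|x-y|)$ whenever $|x-y|\le s_0$.

Suppose not. For small $\eta>0$, the function $v(x)-v(y)-\omega(|x-y|)-\eta\langle x\rangle$ then has a positive maximum on $\{|x-y|\le s_0\}$. At the maximum point, $0<|x-y|<s_0$ and $v(x)>v(y)$, and both $|\nabla v(x)|$ and $|\nabla v(y)|$ are at most $\omega'+\eta$.

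Complete $e_1=(x-y)/|x-y|$ to an orthonormal basis. Summing the second derivatives in the directions $(e_1,-e_1)$ and $(e_j,e_j)$, $j\ge2$, gives

$$\Delta v(x)-\Delta v(y)\le4\omega''+\eta d=-4M(1+\omega'^2)+\eta d .$$

The hypothesis gives

$$\Delta v(x)-\Delta v(y)\ge-2M\big(1+(\omega'+\eta)^2\big)\ge-2M-4M\omega'^2-4M\eta^2 .$$

Hence $2M\le4M\eta^2+\eta d$, which is false for small $\eta$. ∎

Let $\mathcal K$ be the convex set of real data $a\in X$ with $\|a\|\le M$. Let $\mathcal K_\delta$ be its open $\delta$-neighbourhood among complex data, with $A$ still symmetric. Extend dot products bilinearly and put

$$h(a,p)=\ell+f\cdot p-p\cdot Ap,\qquad \Psi(a,F)=F-h(a,\nabla GF).$$

Equation (1) reads $\Psi(a,F)=0$. For $a\in\mathcal K$ we have $|h|\le2M(1+|p|^2)$, so every solution satisfies

$$\|\nabla V\|\le L:=e^{8M^2/\gamma}. \tag{5}$$

A bounded classical solution also satisfies (5). It therefore equals $GF$ with $F$ bounded, and then $F=h(a,\nabla GF)\in X$. So it is a solution in our sense.

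**Proposition 2.4.** For each $a\in\mathcal K$, equation (1) has exactly one solution $GF(a)$. There are $\delta,C>0$, depending only on $\gamma$ and $M$, such that $F$ extends to a holomorphic map $\mathcal K_\delta\to X$ with $\Psi(a,F(a))=0$. The extension is bounded by $C$, is $C$-Lipschitz on $\mathcal K_{\delta/2}$, and commutes with translations.

*Proof.* Two real solutions satisfy $T_b(F_1-F_2)=0$ with $b=f-A\nabla G(F_1+F_2)$. By Lemma 2.2 they coincide.

Let $F_0$ be a real solution for some $a_0\in\mathcal K$. By (4) and (5), $\Psi$ is holomorphic and bounded by $C(\gamma,M)$ on the unit ball around $(a_0,F_0)$. Its derivative in $F$ at that point is $T_b$ with $b=f_0-2A_0\nabla GF_0$, and Lemma 2.2 bounds $T_b^{-1}$.

Cauchy's estimates now give $\rho,\delta>0$, depending only on $\gamma$ and $M$, with the following property. For $\|a-a_0\|<\delta$, the map $F\mapsto F-T_b^{-1}\Psi(a,F)$ is a $\frac12$-contraction of $\{\|F-F_0\|\le\rho\}$, with fixed point within $\rho/2$ of $F_0$. This fixed point is a uniform limit of iterates, so it is holomorphic in $a$ and real for real $a$.

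Starting from $F(0)=0$ and moving along the segment $ta$ in steps shorter than $\delta$ gives existence for all $a\in\mathcal K$.

If the $\delta$-balls around $a_0,a_1\in\mathcal K$ meet, both contain the midpoint, which lies in $\mathcal K$. The two local extensions agree there by uniqueness of real solutions. They agree nearby by uniqueness of the fixed point, and hence on the whole convex intersection. So the local extensions glue.

The Lipschitz bound follows from Cauchy's estimate on the convex set $\mathcal K_{\delta/2}$. The whole construction commutes with translations. ∎

## 3. Proof of Theorem 1

In this section, constants depend only on $\gamma$ and $M$.

**Lemma 3.1.** Let $U\subset\mathbb C$ be the open $\delta_1$-neighbourhood of $[0,1]$. There are $R>1$ and explicit weights $c_{N,k}\in[0,1]$, depending only on $\delta_1$, with the following property. If $\phi$ is a bounded holomorphic map from $U$ to a Banach space, with Taylor coefficients $\phi_k$ at $0$, then

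$$\Big\|\phi(1)-\sum_{k\le N}c_{N,k}\phi_k\Big\|\le\frac{R^{-N}}{R-1}\sup_U\|\phi\| .$$

*Proof.* Put

$$\alpha=\delta_1/2,\qquad\theta=1-e^{-1/\alpha},\qquad R=\frac{1+\theta}{2\theta},\qquad\psi(z)=-\alpha\log(1-\theta z).$$

Then $\psi(0)=0$, $\psi(1)=1$, and $\psi$ has nonnegative Taylor coefficients. For $|z|\le R$ we have $\frac12e^{-1/\alpha}\le|1-\theta z|\le2$ and $|\arg(1-\theta z)|<\pi/2$. So $\operatorname{Re}\psi(z)\in[-\alpha\log2,\,1+\alpha\log2]$ and $|\operatorname{Im}\psi(z)|<\alpha\pi/2$. Therefore $\psi(z)\in U$.

Let $c_{N,k}$ be the sum of the coefficients of $z^0,\dots,z^N$ in $\psi^k$. Then $\sum_{k\le N}c_{N,k}\phi_k$ is the degree-$N$ Taylor polynomial of $\phi\circ\psi$, evaluated at $1$. Cauchy's estimate on $|z|=R$ bounds the remainder. ∎

**Resummation.** Apply the lemma to $\phi(\lambda)=F(\lambda a)$, with $\delta_1=\min(1,\delta/(2M))$. Expanding the equation in $\lambda$ shows that the Taylor coefficients are $F_0=0$, $F_1=\ell$ and

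$$F_k=f\cdot\nabla GF_{k-1}-\sum_{i+j=k-1}\nabla GF_i\cdot A\nabla GF_j\qquad(k\ge2).$$

The function $F^N=\sum_{k\le N}c_{N,k}F_k$ satisfies $\|F(a)-F^N\|\le CR^{-N}$. By (4) and the identity $\Delta G=\gamma G-I$, the function $V-GF^N$, its gradient and its Laplacian are all $O(R^{-N})$. We choose $N=O(\log(1/\varepsilon))$ so that they are at most $\varepsilon/4$.

**Sampling.** Using spectral samples $(\xi,\ell_*,f_*,A_*)$, define random functions by $Y_0=0$, $Y_1=\ell_*e_\xi$ and

$$Y_k=e_\xi\Big(f_*\cdot\nabla GY_{k-1}-\sum_{i+j=k-1}\nabla GY_i\cdot A_*\nabla GY_j'\Big).$$

Here the sample and all the copies $Y_i,Y_j'$ on the right are independent. By induction, $\mathbb EY_k=F_k$.

Expanding the recursion writes $Y_k$ as a sum of plane waves, one for each rooted plane tree with $k$ vertices and out-degrees at most two. Such a tree is determined by its out-degrees in depth-first order, so there are at most $3^k$ of them. Since

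$$|\nabla Ge_\xi|=\frac{|\xi|}{\gamma+|\xi|^2}\le\frac1{2\sqrt\gamma},$$

each wave has amplitude at most $M^k(2\sqrt\gamma)^{1-k}$. Each is computed in $O(kd^2)$ operations.

Thus $Y=\sum_{k\le N}c_{N,k}Y_k$ has mean $F^N$, and $\|Y\|_{\mathcal B^0}\le C^N$ surely. It follows that $\|GF^N\|_{\mathcal B^2}\le C^N$, after enlarging $C$. This proves (a).

The function $\operatorname{Re}GY$ is a cosine network of width at most $3^{N+1}$ with mean $GF^N$. Its value, gradient, Laplacian and Hessian are bounded by $C^N$. The average of $O(C^{2N}\varepsilon^{-2})$ independent copies proves (b).

**Proof of (c).** Write $\tau_ya=a(\cdot+y)$. Now $\|\tau_ya-a\|\le M|y|$. By Proposition 2.4, the map $\lambda\mapsto\tau_yF(\lambda a)-F(\lambda a)$ is bounded by $C|y|$ on $U$. Lemma 3.1 then shows that $F(a)-F^N$ is $CR^{-N}$-Lipschitz. Applying (4) to its gradient gives $\|D^2(V-GF^N)\|\le CR^{-N}$, as required.

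For the feedback, draw an independent pair $(\xi,g_*)$ with $\mathbb E[g_*e_\xi]=g$ and $(1+|\xi|)|g_*|\le M$. The network $-\frac12\operatorname{Re}(e_\xi\, g_*^T\nabla GY)$ has value and Jacobian bounded by $C^N$. Its mean differs from $u^*$ by $\frac12g^T\nabla(V-GF^N)$. This difference and its Jacobian are $O(R^{-N})$, because $|D(g^Tv)|\le M|v|$ for each constant vector $v$. Averaging copies finishes the proof. ∎

## 4. Proof of Theorem 2

In this section, constants may depend on $d$ and on the data. Fix $M\ge\|a\|+1$ and put $\Phi(\cdot)=\nabla GF(\cdot)$.

It suffices to show that $\nabla V=\Phi(a)\in\mathcal B^0_{ac}$. Indeed, the spaces $\mathcal B^t_{ac}$, $t\ge0$, are algebras. So if $\nabla V\in\mathcal B^t_{ac}$, then (1) gives $V\in\mathcal B^{\min(s,t)+2}_{ac}$, and we can iterate.

**Step 1: locality.** The map $\Phi$ is Lipschitz on $\mathcal K_{\delta/2}$ and real on $\mathcal K$. So we may choose $\delta'\le\min(1,\delta/4)$ such that, for all $a_1,a_2\in\mathcal K_{2\delta'}$, the bounded field $b=f_1-A_1(\Phi(a_1)+\Phi(a_2))$ satisfies $|\operatorname{Im}b|\le\sqrt\gamma$. We claim that for such $a_1,a_2$,

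$$a_1=a_2\text{ on }B_R(x)\quad\Longrightarrow\quad|\Phi(a_1)(x)-\Phi(a_2)(x)|\le Ce^{-cR}. \tag{6}$$

We may assume $R\ge2$. In $B_R(x)$, the function $w=GF(a_1)-GF(a_2)$ solves $\gamma w-\Delta w=b\cdot\nabla w$. Hence

$$\Delta|w|^2+\operatorname{Re}b\cdot\nabla|w|^2\ge2|\nabla w|^2+2\gamma|w|^2-2\sqrt\gamma\,|w||\nabla w|\ge\gamma|w|^2 .$$

Lemma 2.1 gives $|w|\le Ce^{-cR}$ on $B_1(x)$. We also have $\|\Delta w\|\le C$. The interior estimate

$$|\nabla w(x)|\le C\Big(t^{-1}\sup_{B_t(x)}|w|+t\|\Delta w\|\Big)$$

with $t=e^{-cR/2}$ proves (6), with a smaller $c$.

**Step 2: splitting.** We use the standard consequence of Cauchy's estimate and polarization. If a holomorphic map is bounded by $S$ on a ball of radius $\delta'$, then its $k$-th Taylor coefficient at the centre, as a symmetric $k$-linear map, has norm at most $S\Lambda^k$, where $\Lambda=e/\delta'$.

In particular, $Q_k=D^k\Phi/k!$ is holomorphic and bounded by $C\Lambda^k$ on $\mathcal K_{\delta'}$.

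Since $C_c^\infty$ is dense in $\mathcal B^0_{ac}$, we can write $a=a'+a''$ with real $a'\in C_c^\infty$ and $\|a''\|_{\mathcal B^0}\le1/(2\Lambda)$. Then $a'\in\mathcal K$ and

$$\Phi(a)=\sum_{k\ge0}Q_k(a')[a'',\dots,a'']. \tag{7}$$

**Step 3: plane waves.** Let $b_j=\alpha_je_{\xi_j}$ with $|\alpha_j|\le1$, and put $\zeta=\xi_1+\dots+\xi_k$. Translation invariance gives

$$Q_k(a')[b_1,\dots,b_k](x)=e_\zeta(x)\,\big(c_0+u(x)\big), \tag{8}$$

where

$$c_0=Q_k(0)[b_1,\dots,b_k](0),\qquad u(x)=\big(Q_k(\tau_xa')-Q_k(0)\big)[b_1,\dots,b_k](0).$$

The constants in the following bounds do not depend on $k$, $\alpha_j$ or $\xi_j$. Clearly $|c_0|\le C\Lambda^k$.

Since $a'$ has compact support, (6) bounds the map $b\mapsto\Phi(a'+b)(x)-\Phi(b)(x)$ by $Ce^{-c|x|}$ on $\{\|b\|<\delta'\}$. Hence $|u(x)|\le C\Lambda^ke^{-c|x|}$.

The map $x\mapsto\tau_xa'$ takes values in $\mathcal K$ and is smooth into $X$, with bounded derivatives. Cauchy's estimates for $Q_k$ and the chain rule therefore give $\|D^ju\|\le C_j\Lambda^k$ for every $j$.

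Interpolating these two bounds on unit balls gives $|D^ju(x)|\le C_j\Lambda^ke^{-c|x|/2}$. Therefore

$$\|\hat u\|_{L^1}\le C\|u\|_{H^d}\le C\Lambda^k .$$

**Step 4: superposition.** Write $a''=\int\alpha(\xi)e_\xi\,\varrho(\xi)\,d\xi$ with $|\alpha|=1$, $\varrho\ge0$ and $\int\varrho\le1/(2\Lambda)$. We claim that for each $x$,

$$Q_k(a')[a'',\dots,a''](x)=\int Q_k(a')[\alpha(\xi_1)e_{\xi_1},\dots,\alpha(\xi_k)e_{\xi_k}](x)\prod_j\varrho(\xi_j)\,d\xi_j .$$

Take $\chi_R\in C_c^\infty$ with $0\le\chi_R\le1$ and $\chi_R=1$ on $B_R(x)$. If every argument is multiplied by $\chi_R$, the identity holds by Bochner integration, because $\xi\mapsto\chi_Re_\xi$ is continuous into $X$.

By (6), the map $b\mapsto\Phi(a'+\chi_Rb)(x)-\Phi(a'+b)(x)$ is $O(e^{-cR})$ on $\{\|b\|<\delta'\}$. So its $k$-th Taylor coefficient tends to zero in norm as $R\to\infty$. This proves the claim.

Now insert (8). For $k\ge1$, the terms $c_0e_\zeta$ contribute the image of an integrable density under $(\xi_j)\mapsto\zeta$, which is absolutely continuous. For $k=0$ we have $c_0=0$. The terms $e_\zeta u$ contribute an integral of translates of the integrable functions $\hat u$.

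So the $k$-th term of (7) lies in $\mathcal B^0_{ac}$ and has norm at most $C2^{-k}$. The series converges in $\mathcal B^0_{ac}$. ∎

## 5. Proof of Theorem 3

Put $\omega=\sqrt\gamma$ and $N=\lceil k/\gamma\rceil$. Use coordinates $(y,x)\in\mathbb R\times\mathbb R^{2N}$ and let $\mu=\mathcal N(0,N^2I)$. Under $\mu$, the vector $\theta=x/N$ is standard Gaussian. We first use the periodic data

$$\ell=1+\cos\omega y,\qquad f=m(\theta)\,e_y,\qquad g=0,\qquad m(\theta)=\frac1{2N}\sum_{j=1}^N(\cos\theta_j-\cos\theta_{N+j}),$$

where $e_y$ is the unit vector in the $y$ direction. Their $\mathcal B^2$ norms are at most $5$.

**Step 1: the solution.** We have $V=\gamma^{-1}+\operatorname{Re}(e^{i\omega y}w(\theta))$, where $(2\gamma-N^{-2}\Delta_\theta-i\omega m)w=1$. Write this resolvent as a time integral, with time $2Ns/\omega$, and separate variables. This gives

$$w=\frac{2N}\omega\int_0^\infty e^{-4N\omega s}\prod_{j=1}^N\phi_s(\theta_j)\overline{\phi_s(\theta_{N+j})}\,ds,$$

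where $\partial_s\phi_s=\frac2{\omega N}\phi_s''+i\cos(\cdot)\,\phi_s$ and $\phi_0=1$.

By the Feynman–Kac formula, $\phi_s$ is even and $|\phi_s|\le1$. The same formula shows that $\phi_s\to e^{is\cos(\cdot)}$ as $N\to\infty$, uniformly in space and in $s\le1$.

Let $\mathrm{He}_j$ be the monic Hermite polynomials. Put $b_j(s)=\mathbb E[\phi_s(Z)\mathrm{He}_j(Z)]$, where $Z$ is now a scalar standard Gaussian. Since $\phi_s$ is even, $b_1=0$.

For the limit function and $s\le1$, the coefficient $b_0$ has modulus at least $1-s^2/2$. Since $\mathbb E[\cos Z\,\mathrm{He}_2(Z)]=-e^{-1/2}$, the coefficient $b_2$ has modulus at least $e^{-1/2}s-\sqrt2s^3/6\ge s/3$. So, for large $k$,

$$|b_0(s)|\ge e^{-\gamma}\quad\text{and}\quad|b_2(s)|\ge\omega/8\qquad\text{for }\omega/2\le s\le\omega. \tag{9}$$

**Step 2: a matrix that detects ridge functions.** Let $\mathcal S$ be the family of subsets of $\{1,\dots,2N\}$ with exactly $k$ elements in each half. Then $|\mathcal S|=\binom Nk^2\ge\gamma^{-2k}$. For a square-integrable function $u(\theta)$, define

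$$\mathsf M(u)_{S,T}=\mathbb E\big[u(\theta)\,\mathrm{He}_{1_S+1_T}(\theta)\big],\qquad S,T\in\mathcal S,$$

where $\mathrm{He}_\alpha(\theta)=\prod_j\mathrm{He}_{\alpha_j}(\theta_j)$. This matrix has three properties.

(i) *If $u$ is a ridge function, then $\mathsf M(u)$ has rank at most one.* For $|v|=1$ we have $\mathbb E[\mathrm{He}_\alpha(\theta)\mid v\cdot\theta]=v^\alpha\mathrm{He}_{|\alpha|}(v\cdot\theta)$. Every multi-index here has $|\alpha|=4k$, so $\mathsf M(u)_{S,T}=c\,v^{1_S}v^{1_T}$.

(ii) *The Frobenius norm satisfies $\|\mathsf M(u)\|_F^2\le16^k\,\mathbb E|u|^2$.* A multi-index $\alpha$ with $j$ entries equal to $2$ arises from at most $2^{4k-2j}$ pairs $(S,T)$, and $\mathbb E\,\mathrm{He}_\alpha^2=2^j$. The bound follows from Bessel's inequality.

(iii) *We have $\mathsf M(w)=\beta I$ with $\beta\ge(\gamma e^{-12}/64)^k$.* The off-diagonal entries vanish because $b_1=0$. By (9), the diagonal entries equal

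$$\beta=\frac{2N}\omega\int_0^\infty e^{-4N\omega s}|b_0|^{2N-2k}|b_2|^{2k}\,ds\ge e^{-6N\gamma}(\gamma/64)^k,$$

and $N\gamma\le2k$.

**Step 3: the error.** By (iii), $\mathsf M(V(y,\cdot))=\beta\cos(\omega y)I$. By (i), for almost every $y$ the matrix $\mathsf M(V_n(y,\cdot))$ has a kernel of dimension at least $|\mathcal S|/2$. So the squared Frobenius distance between these matrices is at least $\beta^2\cos^2(\omega y)|\mathcal S|/2$. Using (ii) and $\mathbb E\cos^2\omega y\ge1/2$, we get

$$\|V-V_n\|_{L^2(\mu)}\ge\tfrac12\,4^{-k}\beta\,|\mathcal S|^{1/2}\ge2C_0^{-k},\qquad C_0=1024e^{12}.$$

**Step 4: decaying data.** Write $z=(y,x)$. Multiply $\ell$ and $f$ by $e^{-\eta|z|^2}$, and take $g=\eta e^{-|z|^2}e_y$. The new data lie in $\mathcal B^2_{ac}$. Since $\|e^{-\eta|z|^2}\|_{\mathcal B^2}\to1$ as $\eta\to0$, their norms are at most $6$ for small $\eta$.

Let $V^\eta$ be the corresponding solution. By Lemma 2.3, $D=V-V^\eta$ is bounded uniformly in $\eta$ and satisfies $|\gamma D-\Delta D|\le|\nabla D|+o(1)$, locally uniformly as $\eta\to0$. Lemma 2.1 on large balls gives $D\to0$ pointwise, and hence in $L^2(\mu)$. So for small $\eta$ the lower bound $C_0^{-k}$ holds for $V^\eta$.

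**Consequences.** Sampling $n$ frequencies of $V^\eta$ gives a cosine network with $L^2(\mu)$ error at most $n^{-1/2}\|V^\eta\|_{\mathcal B^0}$. Taking $n=\lfloor\gamma^{-2k}/2\rfloor$ gives the bound on the Barron norm. Taking $\varepsilon=C_0^{-k}/2$ in Theorem 1 and letting $k\to\infty$ gives the bound on $r$. ∎

## 6. Proofs of Theorem 4 and Corollary 5

Fix $2<q_0<q$. In this section, constants $C$ depend only on these two numbers.

### 6.1 A measure of complexity

We consider real functions $\phi(y,z)$ that depend on the data. Here $y$ is a point $x$ or $(t,x)$, and $z\in\mathbb R^d$ is an auxiliary variable that may be absent. For such a function, or for the output of a randomized algorithm, put

$$\|\phi\|=\sup\big(\mathbb E\,\phi(y,Z)^2\big)^{1/2}.$$

The expectation is over $Z$ and the algorithm's randomness. The supremum is over $y$ and all admissible data.

Let $[\phi]$ be the infimum of all $K\ge\|\phi\|$ with the following property: for every $\varepsilon\le K$, some algorithm $\tilde\phi$ with at most $(K/\varepsilon)^q$ steps satisfies $\|\tilde\phi-\phi\|\le\varepsilon$. For $\varepsilon>K$ the output $0$ is accurate enough. Two rules follow directly.

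**(R1)** Suppose $\Theta(y,z,s_1,s_2)$ can be evaluated in $O(1)$ steps, is $B_i$-Lipschitz in $s_i$, and is bounded by $M$ at $s_1=s_2=0$. Then

$$[\Theta(\cdot,\phi_1,\phi_2)]\le C(M+B_1[\phi_1]+B_2[\phi_2]).$$

To see this, compute each $\phi_i$ with error $\varepsilon/(2B_i)$.

**(R2)** If $\|\phi_n-\phi\|\to0$, then $[\phi]\le2\sup_n[\phi_n]$.

Call a linear map $\mathcal T$ *samplable* if $\|\mathcal T\phi\|\le\|\phi\|$ and the following holds. For every algorithm $\mathsf D$ with $c\ge1$ steps and mean output $\overline{\mathsf D}(y,z)$, and every $\eta\in(0,1]$, some algorithm with at most $Cc\,\eta^{-q_0}$ steps approximates $\mathcal T\overline{\mathsf D}$ with error at most $\eta\|\mathsf D\|$.

**Lemma 6.1.** If $\mathcal T$ is samplable, then $[\mathcal T\phi]\le C[\phi]$.

*Proof.* Let $K>[\phi]$. Let $\phi_l$ approximate $\phi$ with error $K2^{-l}$ in at most $2^{ql}$ steps, with $\phi_0=0$. Then $\mathsf D_l=\phi_l-\phi_{l-1}$ satisfies $\|\mathsf D_l\|\le3K2^{-l}$.

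Fix $1<\sigma<q/q_0$. For $1\le l\le n$, approximate $\mathcal T\overline{\mathsf D}_l$ with $\eta_l=2^{-\sigma(n-l)}$, and add the results. The sum approximates $\mathcal T\phi$ with error at most

$$K2^{-n}+\sum_{l\le n}3K2^{-l}2^{-\sigma(n-l)}\le CK2^{-n}.$$

It takes at most $C\sum_{l\le n}2^{ql}2^{\sigma q_0(n-l)}\le C2^{qn}$ steps. ∎

Ordinary Monte Carlo shows that every *averaging map* $\mathcal T\phi(y,z)=\mathbb E\,\phi(y',Z')$ is samplable. Here $y'$ is generated from $(y,z)$ in $O(1)$ steps, and $Z'$ is an independent standard Gaussian.

### 6.2 Projections of the gradient

Say that $\phi$ *represents* the vector field $p(y)=\mathbb E[\phi(y,W)W]$. Estimating $p$ from this formula has variance of order $d$, and in a recursion that factor would be paid at every level. The next lemma avoids it.

**Lemma 6.2.** Let $S(y)$ be a $d\times d$ matrix with $|S|\le1$ that can be computed in $O(1)$ steps. Then the map

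$$\Lambda_S\phi(y,z)=z\cdot S(y)^T\,\mathbb E[\phi(y,W)W]$$

is samplable.

*Proof.* Bessel's inequality gives $\|\Lambda_S\phi\|\le\|\phi\|$. Fix $y$ and suppress it. For $0\le\rho\le1$, put

$$U_\rho\phi(z)=\mathbb E\,\phi(\rho Sz+W_\rho),\qquad W_\rho\sim\mathcal N(0,I-\rho^2SS^T).$$

The vector $\rho SZ+W_\rho$ is standard Gaussian, so $U_\rho$ is a contraction of Gaussian $L^2$.

Let $U_1\phi=\sum_n\psi_n$ be the orthogonal decomposition by Hermite degree. Comparing covariances shows that $U_\rho\phi(z)=\mathbb E\,(U_1\phi)(\rho z+\sqrt{1-\rho^2}W)$. By Mehler's formula,

$$U_\rho\phi=\sum_n\rho^n\psi_n .$$

With $W'=SZ+W_1$ we have $\mathbb E[Z\mid W']=S^TW'$. Hence $\psi_1(z)=z\cdot\mathbb E[\phi(W')Z]=\Lambda_S\phi(z)$.

Choose an integer $J$ with $2+2/J\le q_0$. Solving a Vandermonde system, choose $w_0,\dots,w_J$ with $\sum_jw_j(j/J)^n=\mathbf 1_{n=1}$ for $0\le n\le J$. Orthogonality gives

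$$\Big\|\rho^{-1}\sum_jw_jU_{\rho j/J}\overline{\mathsf D}-\Lambda_S\overline{\mathsf D}\Big\|\le C\rho^J\|\mathsf D\| .$$

Estimate each $U_{\rho j/J}\overline{\mathsf D}(z)$ by an average of $n'$ independent calls of $\mathsf D$. When $z=Z$, each query point is standard Gaussian. So the total sampling error is at most $C\rho^{-1}(n')^{-1/2}\|\mathsf D\|$.

Take $\rho=c\,\eta^{1/J}$ with a small constant $c\le1/2$, and $n'=\lceil C\eta^{-2-2/J}\rceil$. ∎

**Proposition 6.3.** If $\phi$ represents $p$, and $H$ has the form (2), then

$$[f\cdot p]+\big[\,|g^Tp|\,\big]\le C[\phi]\qquad\text{and}\qquad[H(\cdot,p)]\le C(M+B[\phi]).$$

*Proof.* Let $S$ be the matrix whose first column is $f$ and whose other columns vanish. Then

$$|g^Tp|=\sqrt{\pi/2}\;\mathbb E\,|\Lambda_g\phi(y,Z)|,\qquad f\cdot p=\sqrt{\pi/2}\;\mathbb E\big[\operatorname{sgn}(Z_1)\,\Lambda_S\phi(y,Z)\big].$$

Apply Lemma 6.1 to the maps $\Lambda_g$ and $\Lambda_S$, then (R1), then Lemma 6.1 to the average over $Z$. This gives the first bound. One more use of (R1) gives the second. ∎

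By (3), $\nabla G_\kappa F$ is represented by $\sqrt{\pi/(2\kappa)}\,\mathbb E_\tau F(x+\sqrt{2\tau}z)$. This is a multiple of an averaging map applied to $F$, so its complexity is at most $C\kappa^{-1/2}[F]$. In the same way, $[G_\kappa F]\le C\kappa^{-1}[F]$. The random times needed are multiples of sums of one or two squared scalar Gaussians.

### 6.3 Finite horizon

Let functions of $(t,x)$ vanish for $t\le0$, and put

$$\mathcal GF(t,x)=\int_0^\infty e^{-\kappa s}\,P_s[F(t-s,\cdot)](x)\,ds.$$

The bounds just stated for $G_\kappa$, and (4), hold for $\mathcal G$ with the same proofs.

The mild equation says that $v=P_tv_0+e^{\kappa t}\mathcal GF$, where $F$ is bounded on $(0,T]\times\mathbb R^d$ and

$$F=\widetilde H\big(\cdot,\ e^{-\kappa t}\nabla P_tv_0+\nabla\mathcal GF\big),\qquad\widetilde H(t,x,p)=e^{-\kappa t}H(t,x,e^{\kappa t}p). \tag{10}$$

The Hamiltonian $\widetilde H$ has the form (2), with the same $M$ and $B$. The field $e^{-\kappa t}\nabla P_tv_0$ is represented by

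$$\phi_0(t,x,z)=e^{-\kappa t}\,\frac{v_0(x+\sqrt{2t}z)-P_tv_0(x)}{\sqrt{2t}} .$$

The Gaussian Poincaré inequality gives $\operatorname{Var}v_0(x+\sqrt{2t}W)\le2tM^2$. So ordinary Monte Carlo gives $[\phi_0]\le CM$.

Let $F^j$ be the Picard iterates for (10), starting from $0$. By Proposition 6.3 there is a constant $C_1\ge4$ such that

$$[F^{j+1}]\le C_1\big(M+BM+B\kappa^{-1/2}[F^j]\big).$$

Take $\kappa=1+(2C_1B)^2$. Then $[F^j]\le2C_1M(1+B)$ for all $j$. Since $\widetilde H$ is $2B$-Lipschitz in $p$, (4) shows that the iteration is a $\frac12$-contraction in the supremum norm. So (10) has a unique solution $F$, and (R2) gives $[F]\le4C_1M(1+B)$.

Compute $P_Tv_0(x)$ by Monte Carlo and $\mathcal GF(T,x)$ by Lemma 6.1. This proves (a). Partial derivatives are given by Proposition 6.3, with a coordinate vector in place of $f$.

### 6.4 Discounted problems

Take $q=3$ and $q_0=5/2$, so that constants are absolute. Put $\kappa=\gamma+(2C_1B)^2$, enlarging $C_1$ if necessary. For bounded Borel $U$, let $F_U$ solve

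$$F=H(\cdot,\nabla G_\kappa F)+(\kappa-\gamma)U,$$

and put $\mathcal RU=G_\kappa F_U$. The Picard argument above shows that $F_U$ exists, is unique, and satisfies $[F_U]\le C(M+\kappa[U])$. Therefore

$$[\mathcal RU]\le C(M/\kappa+[U]).$$

By Lemma 2.1, $\mathcal R$ contracts the supremum norm by the factor $1-\gamma/\kappa$. Its fixed point $V$ solves $\gamma V-\Delta V=H(x,\nabla V)$. The same lemma gives uniqueness and $\|V\|\le M/\gamma$. So the iterates $V^n=\mathcal R^n0$ satisfy

$$\|V^n-V\|\le e^{-n\gamma/\kappa}M/\gamma,\qquad[V^n]\le C^nM/\gamma .$$

Take $n=\lceil(\kappa/\gamma)\log(2/\varepsilon)\rceil$, and compute $V^n(x)$ with error $\varepsilon M/(2\gamma)$. This takes at most $(2C^n/\varepsilon)^3\le\varepsilon^{-C'(1+B^2/\gamma)}$ steps, which proves (b).

For derivatives, the contraction property gives $\|F_{V^n}-F_V\|\le2\kappa\|V^n-V\|$. So $\nabla G_\kappa F_{V^n}\to\nabla V$ at the same geometric rate, and Proposition 6.3 computes its coordinates.

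For (c), the bound (5) gives $|\nabla V|\le L(\gamma,M)$. Hence $V$ also solves the equation of type (2) with coefficients $f/M$, $g/M$ and

$$h(x,s_1,s_2)=\ell(x)+Ms_1-\tfrac14M^2\min(|s_2|,L)^2 .$$

Now apply (b). ∎

### 6.5 Proof of Corollary 5

The algorithm of §6.4 performs a fixed sequence of $n=\varepsilon^{-O(1)}$ steps. Generate each $W_\rho$ with the symmetric square root of its covariance, which does not change its law. By Fubini's theorem and Markov's inequality, we can fix the random numbers so that the $L^2(\mu)$ error is $O(\varepsilon)$ and all of them are bounded by a polynomial in $n$ and $d$.

The algorithm is now a circuit in $x$. Its gates are affine maps, absolute values, the networks $f,g,h$, and maps $S\mapsto(I-\rho^2SS^T)^{1/2}$ with $\rho\le1/2$. Only the last are not ReLU networks. Their inputs are values of $g$, or of the matrix built from $f$, so they always satisfy $|S|\le1$.

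On that set the binomial series for the square root converges geometrically. Multiplication on a fixed bounded square is approximated within $\eta$ by a ReLU network of size $O(\log(1/\eta))$ [Ya, Proposition 3]. So each square-root gate is approximated within $\eta$ by a ReLU network of size polynomial in $d$ and $\log(1/\eta)$.

Each exact gate has Lipschitz constant at most $(nd\,\Gamma)^{O(1)}$. Replacing the square-root gates therefore changes the output by at most $(nd\,\Gamma)^{O(n)}\eta$. This is at most $\varepsilon$ for a choice of $\log(1/\eta)$ that is polynomial in $n$, $\log d$ and $\log\Gamma$. ∎
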